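# A Short Proof That Constant Bit-Size Transformers Are Turing Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang proved that constant bit-size transformers with a context window of length $O(s(n))$ decide exactly the languages in $\mathsf{SPACE}[s(n)]$. Their proof compiles a Turing machine into a queue machine and runs that machine's transition function in a feed-forward network. We give a proof that needs neither step. Tokens are triples of tape cells, and the token after $(a,b,c)$ is $(b,c,f(u))$, where $u$ is the oldest visible token and $f$ is the Turing machine's local update rule. Since $f$ depends on a single token, it can be stored in the embedding table. The transformer then only has to copy, which takes one attention head and no feed-forward network.

## 1. Introduction

Let $\mathsf{WINDOW}[s(n)]$ be the class of languages decided by a constant bit-size transformer with unrestricted chain of thought and a window of length $O(s(n))$. Section 2 gives the precise definition. We reprove the main theorem of Li and Wang [1].

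**Theorem 1.** For every function $s(n)\ge n$, we have $\mathsf{WINDOW}[s(n)]=\mathsf{SPACE}[s(n)]$. In particular, $\mathsf{WINDOW}[\mathrm{poly}(n)]=\mathsf{PSPACE}$.

### Previous work

The substance of the theorem is the simulation of a Turing machine by a transformer. The simplest proof we know of is the original one [1], which has three stages.

1. The Turing machine is simulated by a Post machine, that is, an automaton with a queue. This uses two kinds of marked symbols, a delayed-append register, and two sweeps of the queue for each left move.
2. The Post machine is put in a normal form with a fixed queue length and a three-letter alphabet.
3. A transformer simulates the normal form. Attention reads the front of the queue, and a feed-forward network evaluates the transition function.

Later work shortens the chain of thought [2], removes the positional encoding at the price of logarithmic precision [3], or treats looped transformers [4]. These proofs also pass through queue machines, with further machinery. The earlier universality theorem of Schuurmans, Dai and Zanini [5] uses Lag systems, another queue model.

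### What is new

We let a token hold the *arguments* of the machine's local rule instead of its result. The rule becomes a function of one token, so the embedding lookup evaluates it. This removes stages 1 and 2 and the feed-forward network of stage 3. Left and right moves are treated alike, and every token has a closed form, checked by one short induction. We obtain the following statement.

**Theorem 2.** For every single-tape Turing machine $M$ there is a transformer with one layer, one head and no feed-forward network that has the following property. Let $w>|x|$, and suppose that $M$ halts on $x$ in $T$ steps without leaving cells $0,\dots,w$. Then, with window length $w$, the transformer outputs the answer of $M$ on $x$ within $(T+2)(w+1)$ tokens.

Only the positional encoding depends on $w$. All parameters and activations are integers bounded by an absolute constant, and attention always selects exactly one token.

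For a machine with time $t(n)$ and space $s(n)\ge n$, this gives window $O(s(n))$ and $O(t(n)s(n))$ tokens. These are the bounds of [1], obtained here with a more restricted architecture. Taking $M$ to be universal gives a single Turing-complete transformer.

### What is borrowed

The positional encoding and the idea of padding until the window is full are from [1]. The local rule of a computation tableau is classical [6, 7], as is the coding of a sequence by overlapping blocks [8, §1.4].

Gan, Galanti, Poggio and Malach [9] generate a tableau autoregressively with a sliding-window decision tree. Their predictor reads several old tokens and evaluates the local rule on them, whereas ours reads one old token and only copies. Malach [10] showed that linear next-token predictors can carry out general computation, with predictors whose size grows with the computation.

## 2. Definitions

**Turing machines.** A machine has a finite state set $Q$, a tape alphabet $\Sigma\supseteq\{0,1,\triangleright,\square\}$, and cells $0,1,2,\dots$. It starts in state $q_0$ on cell $0$, with tape $\triangleright x\square\square\cdots$, and never moves left from cell $0$. It halts by entering $q_{\rm yes}$ or $q_{\rm no}$, both distinct from $q_0$. After that, its configuration stays fixed. Inputs are nonempty binary strings.

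**Transformers.** We use the model of [1]. Given tokens $v_1,\dots,v_i$ from a finite vocabulary, a transformer with window length $w$ sees the last $\min(i,w)$ of them. The window is *full* if $i\ge w$.

Each visible token $v_j$ is mapped to
$$h_j=\mathrm{emb}(v_j)+\mathrm{pos}(i-j).$$
An attention head at position $i$ returns the average of $W_Vh_j$ over the visible $j\le i$ that maximize the score $\langle W_Qh_i,W_Kh_j\rangle$. A layer adds an affine image of its heads' outputs to the vector at each position, and then adds the output of a feed-forward ReLU network.

After the last layer, an affine map of the vector at position $i$ assigns a logit to each token. The token with the largest logit is $v_{i+1}$, with ties broken in a fixed order. The prompt has one token per input bit, and generation stops at one of the tokens $\mathsf{yes}$ and $\mathsf{no}$.

**The class.** A language is in $\mathsf{WINDOW}[s(n)]$ if one transformer with fixed rational parameters decides it, using a window of length $w(n)=O(s(n))$ on inputs of length $n$. The table $\mathrm{pos}(0),\dots,\mathrm{pos}(w(n)-1)$ may depend on $n$, and its entries come from a fixed finite set of rationals.

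We require $w(n)$ and this table to be computable in space $O(s(n))$. This is implicit in [1], where the simulating Turing machine sets up the window and evaluates $\mathrm{pos}$. It places no restriction on $s$, and Theorem 1 is false without some such convention (see the remark in Section 4). Theorem 2 does not depend on it.

## 3. Proof of Theorem 2

Fix $M$, an input $x=x_1\cdots x_n$, and $w>n$ as in the theorem. Note that $w\ge2$.

### The tableau

The content of a cell is an element of $\Gamma=\Sigma\cup(Q\times\Sigma)$: a tape symbol, together with the state if the head is on that cell. Write $\star=(q_0,\triangleright)$.

The *local rule* $f:\Gamma^3\to\Gamma$ gives the next content of the middle one of three adjacent cells:

- The tape symbol of $f(a,b,c)$ is that of $b$, rewritten by $M$ if $b$ carries the head.
- $f(a,b,c)$ carries state $q$ if one of $a,b,c$ carries a head that $M$ sends to the middle cell in state $q$. Otherwise it carries no state. (If several heads qualify, take the leftmost.)

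Write out cells $0,\dots,w$ at times $0,1,2,\dots$, row after row, as a single sequence $y_0,y_1,\dots$. Set $y_{-2}=y_{-1}=\square$. The first row is
$$y_0y_1\cdots y_w=\star\,x_1\cdots x_n\,\square\cdots\square .$$
Rows have length $w+1$, so $y_{w+j}$ lies directly below $y_{j-1}$. Hence
$$y_{w+j}=f(y_{j-2},y_{j-1},y_j)\qquad(j\ge1).\tag{1}$$

This identity also holds when $y_{j-1}$ is at either end of its row. In that case one of its two neighbours lies outside the row. That neighbour could affect $f$ only by being a head that moves right from cell $w$ or left from cell $0$, and neither move occurs.

### The tokens

The vocabulary is $\Gamma^3\cup\{\mathsf{yes},\mathsf{no}\}$. The input bits $0$ and $1$ are the tokens $(\square,0,\square)$ and $(\square,1,\square)$. The padding token is $\#=(\square,\square,\star)$. Since the first move of $M$ is not to the left,
$$f(\square,0,\square)=0,\qquad f(\square,1,\square)=1,\qquad f(\#)=\square.\tag{2}$$

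Let $(a,b,c)$ be the newest token and $u$ the oldest visible token. We generate tokens by the rule
$$\text{next token}=\begin{cases}\#&\text{if the window is not full},\\ \mathsf{yes}\ (\text{resp. }\mathsf{no})&\text{if it is full and }f(u)\text{ carries }q_{\rm yes}\ (\text{resp. }q_{\rm no}),\\ (b,c,f(u))&\text{otherwise}.\end{cases}\tag{R}$$

Let $y_k$ be the first entry of the tableau that carries a halting state. Then $1\le k\le T(w+1)+w$.

**Claim.** For $0\le j<k$,
$$v_{w+j}=(y_{j-2},y_{j-1},y_j),\qquad\text{and}\qquad f(v_i)=y_i\ \text{ for }1\le i\le w+j.$$

*Proof.* Rule (R) pads the input with $\#$ up to length $w$. Thus $v_w=\#=(y_{-2},y_{-1},y_0)$, and (2) gives $f(v_i)=y_i$ for $i\le w$. This is the case $j=0$.

Now let $1\le j<k$. When $v_{w+j}$ is generated, the window is $v_j,\dots,v_{w+j-1}$. By induction, $f(v_j)=y_j$ and the newest token ends in $y_{j-2},y_{j-1}$. So (R) emits $v_{w+j}=(y_{j-2},y_{j-1},y_j)$, and (1) gives $f(v_{w+j})=y_{w+j}$. ∎

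When $v_{w+k}$ is generated, the oldest visible token is $v_k$, and $f(v_k)=y_k$ by the claim. So $v_{w+k}$ is the answer of $M$, and $w+k<(T+2)(w+1)$.

### The weights

It remains to implement (R). Write vectors as $(X,Y,Z,F,P)$, with $X,Y,Z,F\in\mathbb R^\Gamma$ and $P\in\mathbb R$. Let $e_\gamma$ be the unit vector of $\gamma\in\Gamma$. Set
$$\mathrm{emb}(a,b,c)=(e_b,\ e_c,\ 0,\ e_{f(a,b,c)},\ 0),\qquad \mathrm{pos}(r)=(0,0,0,0,p_r),$$
where $p_0=1$, $p_{w-1}=2$, and every other $p_r$ is $0$. The two answer tokens are never read and may be embedded as $0$.

Let $W_Q=W_K$ be the projection onto the last coordinate, and let
$$W_V(X,Y,Z,F,P)=(0,0,F,0,P).$$
The head's output is added to the residual unchanged, and the feed-forward network is zero.

The token at distance $r$ has score $p_0p_r=p_r$. So the head selects a single token $u$: the oldest if the window is full, and the newest otherwise. If the newest token is $(a,b,c)$, the final vector is
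$$(X,Y,Z,F,P)=(e_b,\ e_c,\ e_{f(u)},\ e_{f(a,b,c)},\ P),$$
with $P=3$ if the window is full and $P=2$ otherwise. The logits are the following affine functions of this vector.

| Token | Logit |
|---|---|
| $(\alpha,\beta,\gamma)\ne\#$ | $X_\alpha+Y_\beta+Z_\gamma$ |
| $\#=(\square,\square,\star)$ | $X_\square+Y_\square+Z_\star+5(3-P)$ |
| $\mathsf{yes}$ | $4\sum_{\sigma\in\Sigma}Z_{(q_{\rm yes},\sigma)}$ |
| $\mathsf{no}$ | $4\sum_{\sigma\in\Sigma}Z_{(q_{\rm no},\sigma)}$ |

If the window is not full, then $\#$ has logit at least $5$ and every other token has at most $4$.

If the window is full, then $(b,c,f(u))$ has logit $3$ and every other triple has at most $2$. An answer token has logit $4$ if $f(u)$ carries its state, and $0$ otherwise.

This is exactly (R). All the numbers involved are integers bounded by an absolute constant, the dimension is $4|\Gamma|+1$, and only $\mathrm{pos}$ depends on $w$. Theorem 2 follows. ∎

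**Example.** Take $x=1$ and $w=2$, and write $\sigma_q$ for $(q,\sigma)$. Suppose $M$ moves right into state $p$, then writes $0$ and moves left into state $r$. The tableau begins
$$\star\ 1\ \square\ \big|\ \triangleright\ 1_p\ \square\ \big|\ \triangleright_r\ 0\ \square .$$
The tokens are as follows.

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $v_i$ | $(\square,1,\square)$ | $(\square,\square,\star)$ | $(\square,\star,1)$ | $(\star,1,\square)$ | $(1,\square,\triangleright)$ | $(\square,\triangleright,1_p)$ | $(\triangleright,1_p,\square)$ |
| $f(v_i)=y_i$ | $1$ | $\square$ | $\triangleright$ | $1_p$ | $\square$ | $\triangleright_r$ | $0$ |

## 4. Proof of Theorem 1

**$\mathsf{SPACE}[s(n)]\subseteq\mathsf{WINDOW}[s(n)]$.** Let $M$ decide the language in space $O(s(n))$. Let $w(n)$ be the least $w>n$ such that $M$ stays in cells $0,\dots,w$ on all inputs of length $n$. Then $w(n)=O(s(n))$. Running $M$ on each input of length $n$ in turn computes $w(n)$, and hence the positional table, in space $O(s(n))$. Now apply Theorem 2.

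**$\mathsf{WINDOW}[s(n)]\subseteq\mathsf{SPACE}[s(n)]$.** As in [1], a Turing machine computes $w=w(n)$ and the positional table, stores the last $w$ tokens, and generates tokens until an answer appears. It suffices to carry out one forward pass in space $O(w)$.

This is immediate if activations have constant precision, since there are only $O(w)$ hidden coordinates and scores can be recomputed when needed. The definition bounds only the precision of the parameters, so we also check it for exact arithmetic.

A forward pass is a constant-depth circuit whose inputs come from a fixed finite set of rationals. Its gates are binary sums, binary products, ReLUs, and attention averages of at most $w$ terms. By induction, the values at depth at most $d$ have magnitude $O(1)$ and a common denominator $D_d$, where
$$D_0=O(1),\qquad D_{d+1}=D_d^{\,2}\cdot\operatorname{lcm}(1,\dots,w).$$
The Chebyshev-type bound $\operatorname{lcm}(1,\dots,w)<3^w$ [11] shows that every value has $O(w)$ bits.

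Evaluate the logits recursively, recomputing each value whenever it is needed. An attention gate takes two passes over the window: one to find the maximum score, and one to sum and count the terms that attain it. Each of the $O(1)$ levels of the recursion holds $O(1)$ numbers of $O(w)$ bits, and schoolbook arithmetic on them takes linear space. The total space is $O(w)$.

Taking the union over $s(n)=n^c$ for $c\ge1$ gives $\mathsf{WINDOW}[\mathrm{poly}(n)]=\mathsf{PSPACE}$. ∎

**Remark (why the window length must be computable).** With the positional encoding of Section 3, which is that of [1], a transformer can emit two tokens alternately until its window is full and then answer according to the last one. Let $\chi:\mathbb N\to\{0,1\}$ be uncomputable. With the non-decreasing window length $w(n)=n+1+\chi(n)$, this transformer outputs $\chi(|x|)$, which no Turing machine does.
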